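\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Finiteness of fibrations]{Finiteness of fibrations with anisotropic fibers and applications to Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

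\begin{document}

\begin{abstract}
Call a projective manifold anisotropic if no non-zero class in its second rational cohomology group has square zero. We prove that a complex projective manifold has, up to birational equivalence, only finitely many tame fibrations with anisotropic general fiber, and that their number is bounded in terms of its Betti numbers. Tameness is a condition on the way the components of reducible fibers meet. It holds if the fibers are irreducible in codimension one, and for semistable fibrations whose general fiber has dimension at least four and second Betti number one.

For such fibrations, this gives in every dimension the finiteness predicted on Calabi--Yau manifolds by the Morrison--Kawamata cone conjecture, with no need to work modulo automorphisms. It covers hyperk\"ahler fibers of dimension at least four, and Calabi--Yau fibers with second Betti number one, with no assumption on their deformation type or degree. We also show that a simply connected projective manifold has finitely many smooth fibrations.
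\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A projective manifold can be fibered in infinitely many ways. This already happens for surfaces: there are rational surfaces with infinitely many conic bundles, and K3 surfaces with infinitely many genus one fibrations. Theorems of de Franchis type exclude this behavior when the base is sufficiently hyperbolic. They give no information for a rational base, which is the typical situation on Calabi--Yau manifolds.

\begin{definition}
Let $X$ be a complex projective manifold. A {\it fibration} of $X$ is a surjective morphism $f:X\to B$ with connected fibers onto a normal projective variety, with $0<\dim B<\dim X$. Two fibrations are {\it equivalent} if they have the same general fibers, that is, if they differ by a birational map between their bases.
\end{definition}

The Morrison--Kawamata cone conjecture \cite{Mor93,Kaw97} contains the following prediction, studied in particular by Oguiso \cite{Ogu01}.

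\begin{conjecture}\label{conj}
A projective manifold $X$ with numerically trivial canonical class has finitely many fibrations up to the action of $\Aut(X)$.
\end{conjecture}

The general fiber of such a fibration again has numerically trivial canonical class. Abelian and symplectic fibers can be studied through their period maps. Calabi--Yau fibers of dimension at least three are much harder to control, since no bound on their degree is known, even in Picard number one. We avoid this boundedness problem by asking a question that makes sense for any total space.

\begin{question}\label{question}
Which manifolds occur as general fibers in an infinite collection of pairwise inequivalent fibrations of one projective manifold?
\end{question}

\subsection{Main results}
We give a topological obstruction, which is valid under a condition on the reducible fibers.

\begin{definition}\label{def-aniso}
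A projective manifold $F$ of positive dimension is {\it anisotropic} if every class $D\in H^2(F,\Q)$ with $D^2=0$ in $H^4(F,\Q)$ is zero.
\end{definition}

\begin{definition}\label{def-tame}
Let $f:X\to B$ be a fibration with general fiber $F$. A {\it vertical pair} over a prime divisor $\Delta\subset B$ is a pair of distinct prime divisors $E,E'$ of $X$ with $f(E)=f(E')=\Delta$. If there is no vertical pair, we say that $f$ has {\it irreducible fibers in codimension one}. We say that $f$ is {\it tame} if at least one of the following conditions holds.
\begin{enumerate}
\item[(T1)] For every vertical pair $E,E'$ over a divisor $\Delta$, at most one irreducible component of $E\cap E'$ dominates $\Delta$.
\item[(T2)] For every vertical pair $E,E'$, the irreducible components of $E\cap E'$ are pairwise disjoint. Moreover $\dim F\ge 4$, and the divisor classes of $X$ restrict to a one-dimensional subspace of $H^2(F,\Q)$.
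\end{enumerate}
\end{definition}

Neither condition restricts the multiplicities of the fibers, or the singularities of their components or of the base. Examples are listed in Section \ref{sec-def}.

\begin{theorem}\label{thm-main}
Let $X$ be a complex projective manifold. Up to equivalence, $X$ has finitely many tame fibrations with anisotropic general fiber. Their number is bounded by a constant that depends only on the Betti numbers of $X$.
\end{theorem}

There is no assumption on $K_X$. We state separately the cases that are relevant to Conjecture \ref{conj}. We call a fibration {\it semistable} if its fibers are irreducible outside a divisor of the base whose preimage is supported on a simple normal crossing divisor.

\begin{corollary}\label{cor-fibers}
Up to equivalence, a complex projective manifold has finitely many fibrations of each of the following kinds:
\begin{enumerate}
\item semistable fibrations whose general fiber $F$ has $b_2(F)=1$ and $\dim F\ge 4$;
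\item tame fibrations whose general fiber $F$ has $b_2(F)=1$ and $\dim F\ge 2$;
\item tame fibrations whose general fiber is an irreducible hyperk\"ahler manifold of dimension at least $4$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm-main} follows from a more precise statement, which isolates two sources of infinitely many fibrations.

\begin{theorem}\label{thm-dichotomy}
Let $X$ be a complex projective manifold. There is a constant $N$, depending only on the Betti numbers of $X$, such that outside at most $N$ equivalence classes, every tame fibration $f$ of $X$ satisfies one of the following:
\begin{enumerate}
\item the generic fiber of $f$ carries a numerically trivial line bundle of infinite order;
\item $f$ has a vertical pair, and its general fiber is not anisotropic.
\end{enumerate}
\end{theorem}

Each alternative does occur infinitely often on some manifold, see Section \ref{sec-examples}. We record three further consequences. The first two involve neither tameness nor anisotropy.

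\begin{corollary}\label{cor-applications}
Let $X$ be a complex projective manifold, and let $N$ be as above.
\begin{enumerate}
\item If $X$ is simply connected, then it has at most $N$ smooth fibrations, up to isomorphism of the base.
\item If $K_X\equiv 0$ and $\Bir(X)$ is finite, then $X$ has at most $N$ equivalence classes of fibrations with irreducible fibers in codimension one.
\item If $f:X\to B$ is a tame fibration with anisotropic general fiber, then a subgroup of index at most $N$ of $\Aut(X)$ descends to a group of birational transformations of $B$. In particular, every automorphism of $X$ has an imprimitive iterate.
\end{enumerate}
\end{corollary}

The proof goes as follows. A fibration over a base of dimension $b$ gives a divisor class $H$ with $H^{b+1}=0$, and the fibration is determined by the space of divisor classes killed by $H^b$. If there are infinitely many fibrations, then one of these spaces moves to first order as $H$ moves among the solutions of $H^{b+1}=0$. Such a motion takes place in the cohomology ring and need not come from a family of fibrations. Its derivative $u$ nevertheless has a geometric meaning. Unless Alternative (1) holds, $u$ is a combination of components of reducible fibers. Tameness forces $u$ to be trivial along the loci where two components meet. We can then cut $u$ along these loci, replace it by zero on one side, and obtain a non-zero class of square zero on the nearby smooth fiber.

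\subsection{Relationship with previous work}
Conjecture \ref{conj} is known for surfaces \cite{Ste85,Kaw97}. For Calabi--Yau threefolds, it is treated by Oguiso \cite{Ogu01}, Oguiso--Sakurai \cite{OS01}, and Filipazzi--Hacon--Svaldi \cite{FHS}. Xu \cite{Xu} recently proved the cone conjecture for rationally connected klt Calabi--Yau pairs, assuming the existence of good minimal models. This applies to the bases of fibered Calabi--Yau manifolds, but not to their total spaces.

In arbitrary dimension, the closest results are boundedness theorems. Engel--Filipazzi--Greer--Mauri--Svaldi \cite[Theorem A]{EFGMS} prove birational boundedness for irreducible Calabi--Yau varieties fibered in abelian varieties, or in primitive symplectic varieties of a fixed deformation class. For other fibers, results such as those of Zhu \cite{Zhu} assume a bound on the volume of a polarization of the fiber. Corollary \ref{cor-fibers} needs no such bound and does not fix a deformation class. On the other hand, it concerns one total space at a time, and it assumes tameness.

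For general manifolds, finiteness is known under hypotheses on the base or on the contraction. Catanese \cite{Cat91} detects fibrations over curves of genus at least two through isotropic subspaces of $H^1$. Bartsch--Javanpeykar--Rousseau \cite{BJR} prove finiteness for fibrations of general type in the sense of Campana. Wi\'sniewski \cite{Wis91} bounds the number of extremal contractions of fiber type on a Fano manifold.

The idea of studying algebraic subsets of cohomology defined by cup products goes back to a lemma of Deligne, used by Voisin in \cite{Voi04}. Gluing cohomology classes on the components of a degenerate fiber is a standard technique for normal crossing degenerations, see for instance \cite{Per77}. What we add is the link between the two: a tangent vector to such an algebraic subset satisfies the compatibility condition needed for the gluing.

\subsection{Limitations and future directions}
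We do not prove Conjecture \ref{conj} in full. Abelian varieties and K3 surfaces are not anisotropic, and for such fibers the group $\Aut(X)$ has to enter. We also count fibrations only up to equivalence, so the birational contractions of a given base are not counted.

We know no example showing that tameness is needed in Theorem \ref{thm-main}. It is used only in Proposition \ref{prop-double}. Without it, our argument shows that the degrees of $u$ on the components of $E\cap E'$, counted with multiplicities, add up to zero. It does not show that each of them is zero. It would be interesting to remove this hypothesis, even for fibrations in projective planes.

\section{Preliminaries}

We work over $\C$, and cohomology has rational coefficients. For a projective manifold $X$, we denote by $N^k(X)\subset H^{2k}(X)$ the subspace spanned by algebraic cycles. The letter $A$ denotes an ample class on $X$, and also its restrictions to subvarieties.

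For a fibration $f:X\to B$ with general fiber $F$, we set $b=\dim B$ and $d=\dim F$. We denote by $H$ the class of the pullback of a very ample divisor of $B$. Then $H^{b+1}=0$, and $H^b$ is a positive multiple of $[F]$. A subvariety of $X$ is {\it vertical} if it does not dominate $B$. We set
$$I_f:=\ker\big(H^*(X)\to H^*(F)\big),\qquad W_f:=I_f\cap N^1(X).$$
The ideal $I_f$ contains the classes of all vertical subvarieties. By the projection formula,
\begin{equation}\label{eq-kill}
H^b\cdot I_f=0.
\end{equation}

\subsection{Numerically trivial classes}
We use the following result, which allows singular and reducible schemes.

\begin{theorem}[{\cite[Theorem 9.6.3]{Kle05}}]\label{thm-kleiman}
Let $Z$ be a complex projective scheme, $A$ an ample class, and $L$ a line bundle on $Z$.
\begin{enumerate}
\item If $L$ is numerically trivial, then a positive power of $L$ is algebraically equivalent to zero. In particular $c_1(L)=0$ in $H^2(Z,\Q)$.
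\item If $Z$ is irreducible of dimension $e\ge 2$, then $L$ is numerically trivial if and only if $L\cdot A^{e-1}=L^2\cdot A^{e-2}=0$.
\end{enumerate}
\end{theorem}

On an irreducible curve, numerical triviality just means degree zero. We include this case when we quote Item (2).

\begin{lemma}\label{lem-W}
Let $f$ be a fibration of $X$.
\begin{enumerate}
\item We have $W_f=\{w\in N^1(X)\mid H^b\cdot w=0\}$.
\item If $g$ is a fibration of $X$ with $W_g=W_f$, then $f$ and $g$ are equivalent.
\item If every numerically trivial line bundle on the generic fiber of $f$ is torsion, then every element of $W_f$ is the class of a vertical $\Q$-divisor.
\item The hypothesis of (3) holds if $b_1(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H^b\cdot w=0$, then $w\cdot A^{d-1}\cdot[F]=0$, and $w^2\cdot A^{d-2}\cdot [F]=0$ when $d\ge2$. By Theorem \ref{thm-kleiman}, $w|_F=0$. Together with \eqref{eq-kill}, this proves (1).

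For (2), the pullback by $g$ of an ample class lies in $W_f$, so $g$ contracts the general fiber of $f$. By symmetry, the two fibrations have the same general fibers.

For (3), consider a line bundle whose class is in $W_f$. It is numerically trivial on the generic fiber, so one of its positive powers is trivial there. A trivialization is a rational section whose divisor is vertical.

For (4), the Picard variety of the geometric generic fiber is trivial. So numerically trivial line bundles on it are torsion. The Picard group of the generic fiber injects into that of the geometric generic fiber, and the claim follows.
\end{proof}

\subsection{Classes of codimension two on the fiber}

\begin{lemma}\label{lem-HR}
Suppose that $d\ge4$ and that the image of $N^1(X)$ in $H^2(F)$ is one-dimensional. If $\zeta\in N^2(X)$ satisfies $H^b\cdot\zeta^2=0$, then $\zeta|_F=0$.
\end{lemma}

\begin{proof}
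Write the Lefschetz decomposition
$$\zeta|_F=\alpha_0+A\alpha_1+cA^2,$$
with $\alpha_0\in H^4(F)$ and $\alpha_1\in H^2(F)$ primitive Hodge classes, and $c\in\Q$. The monodromy of the smooth part of $f$ fixes $\zeta|_F$ and $A$, so it fixes $\alpha_1$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, every monodromy invariant class is restricted from $X$. Polarizable Hodge structures are semisimple, so $\alpha_1$ is the restriction of a Hodge class of degree two, that is, of an element of $N^1(X)$. Hence $\alpha_1$ is proportional to $A$. Being primitive, it is zero.

Intersecting the hypothesis with $A^{d-4}$ now gives, on $F$,
$$0=\alpha_0^2\cdot A^{d-4}+c^2A^d.$$
By the Hodge--Riemann relations, the first term is positive unless $\alpha_0=0$. Therefore $\alpha_0=0$ and $c=0$.
\end{proof}

\subsection{Critical values}

\begin{lemma}\label{lem-sard}
Let $\cV\to T$ and $\pi:\cV\to G$ be morphisms of complex schemes of finite type. Call a closed point $p$ of a fiber $\cV_\tau$ {\rm critical} if $d\pi$ vanishes on the Zariski tangent space $T_p\cV_\tau$. There is an integer $M$ such that, for every closed point $\tau\in T$, the critical points of $\cV_\tau$ have at most $M$ images under $\pi$.
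\end{lemma}

\begin{proof}
In characteristic zero, the locus where the differential of a morphism of schemes of finite type has rank at most $k$ has image of dimension at most $k$ \cite[Proposition III.10.6]{Har77}. Taking $k=0$, we see that the critical points of each $\cV_\tau$ have finitely many images.

A point is critical exactly when the coherent sheaves $\Omega_{\cV/T}$ and $\Omega_{\cV/T\times G}$ have fibers of the same dimension there. This is a constructible condition. The image of the critical locus in $T\times G$ is thus a constructible set with finite fibers over $T$. It is a finite union of locally closed subsets that are quasi-finite over $T$, so its fibers have bounded cardinality.
\end{proof}

\section{Anisotropic manifolds and tame fibrations}\label{sec-def}

\subsection{Examples and non-examples of anisotropic manifolds}

\begin{lemma}\label{lem-aniso}
An anisotropic manifold $F$ has $\dim F\ge2$ and $b_1(F)=0$.
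\end{lemma}

\begin{proof}
On a curve, the class of a point has square zero. If $b_1(F)>0$, the hard Lefschetz theorem gives $\alpha,\beta\in H^1(F)$ with $\alpha\beta\neq0$, and $(\alpha\beta)^2=0$.
\end{proof}

\begin{example}\label{ex-aniso}
The following manifolds are anisotropic.
\begin{enumerate}
\item Projective manifolds of dimension at least $2$ with $b_2=1$. These include Fano manifolds of Picard number one other than $\P^1$, and complete intersections of dimension at least $3$ in projective space. They also include manifolds of Picard number one and dimension at least $3$ with $h^{2,0}=0$, such as strict Calabi--Yau manifolds of Picard number one.
\item Irreducible hyperk\"ahler manifolds of dimension $2m\ge4$. Let $q$ be the Beauville--Bogomolov form, and suppose that $D^2=0$. For every $x\in H^2(F)$, the Fujiki relation shows that $q(x+sD)^m$ has degree at most one in $s$. As $m\ge2$, the polynomial $q(x+sD)$ is constant. So $D$ is in the kernel of $q$, and $D=0$.
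\item Products of anisotropic manifolds, by Lemma \ref{lem-aniso} and the K\"unneth formula.
\item Blow-ups at finitely many distinct points of an anisotropic manifold of dimension at least $3$. Indeed, the squares of the exceptional divisors are linearly independent modulo classes that are pulled back.
\end{enumerate}
\end{example}

A manifold with a morphism onto a curve is not anisotropic. Neither is a K3 surface, since its second cohomology group contains a hyperbolic plane.

\subsection{Examples of tame fibrations}

\begin{example}\label{ex-tame}
The following fibrations are tame.
\begin{enumerate}
\item Fibrations with irreducible fibers in codimension one, for instance smooth fibrations. Condition (T1) is then empty.
\item Semistable fibrations whose general fiber has $b_2=1$ and dimension at least $4$. The two divisors of a vertical pair are components of a simple normal crossing divisor. Their intersection is therefore smooth, and (T2) holds.
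\end{enumerate}
\end{example}

Section \ref{sec-examples} contains fibrations with reducible fibers that satisfy (T1).

\section{First order rigidity in the cohomology ring}

Throughout this section, $f:X\to B$ is a tame fibration.

\subsection{The scheme attached to a fibration}\label{sec-scheme}
Choose a basis $w_1,\dots,w_r$ of $W_f$. If $f$ satisfies (T1), set $s=0$.

Otherwise $f$ satisfies (T2). For a vertical pair $E,E'$, write the intersection cycle as $\sum_k m_kZ_k$, with $m_k>0$. Since the $Z_k$ are pairwise disjoint, each class $z=m_k[Z_k]$ satisfies
$$z^2=z\cdot[E]\cdot[E'].$$
Among the classes $z$ obtained from all vertical pairs, choose a basis $z_1,\dots,z_s$ of their span. Let $e_c,e_c'\in W_f$ be the classes of a vertical pair giving rise to $z_c$.

We now treat all of these classes as unknowns.

\begin{definition}\label{def-V}
For integers $b,r,s$, let $\cV(b,r,s)$ be the scheme over $\Q$ of tuples
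$$\big(\mathbf H,\ (\mathbf w_a)_{1\le a\le r},\ (\mathbf z_c,\mathbf e_c,\mathbf e'_c)_{1\le c\le s}\big),$$
where $\mathbf z_c$ lies in the affine space $N^2(X)$, the other entries lie in the affine space $N^1(X)$, the $\mathbf w_a$ are linearly independent, and the equations
$$\mathbf H^{b+1}=0,\qquad \mathbf H^b\mathbf w_a=0,\qquad \mathbf H^b\mathbf z_c=0,\qquad \mathbf z_c^2=\mathbf z_c\mathbf e_c\mathbf e_c'$$
hold in the cohomology ring of $X$. Let
$$\pi:\cV(b,r,s)\to\Gr(r,N^1(X))$$
be the morphism sending a tuple to the span of the $\mathbf w_a$.
\end{definition}

This scheme depends on $f$ only through the three integers $b,r,s$. Our choices define a rational point $p_f$ of it, with $\pi(p_f)=W_f$.

Consider a rational Zariski tangent vector at $p_f$. We denote its $\mathbf H$-component by $u$, and its other components by dots. Differentiating the equations gives
\begin{align}
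H^b u&=0,\label{eq-d1}\\
bH^{b-1}u\,w_a+H^b\dot w_a&=0,\label{eq-d2}\\
bH^{b-1}u\,z_c+H^b\dot z_c&=0,\label{eq-d3}\\
2z_c\dot z_c&=\dot z_ce_ce_c'+z_c\dot e_ce_c'+z_ce_c\dot e_c'.\label{eq-d4}
\end{align}
By \eqref{eq-d1} and Lemma \ref{lem-W} (1), we have $u\in W_f$. Multiplying \eqref{eq-d2} by an element of $I_f$ and using \eqref{eq-kill}, we obtain
\begin{equation}\label{eq-key}
H^{b-1}\cdot u\cdot W_f\cdot I_f=0.
\end{equation}

\subsection{Vanishing along the double loci}

\begin{proposition}\label{prop-double}
Let $u$ be as above, and let $E,E'$ be a vertical pair over $\Delta$. For a general point $t\in\Delta$, the class $u$ is numerically trivial on $E\cap E'\cap f^{-1}(t)$.
\end{proposition}

\begin{proof}
Components of $E\cap E'$ that do not dominate $\Delta$ miss $f^{-1}(t)$. Let $Z$ be a component that dominates $\Delta$. It has codimension two in $X$, so its general fiber over $\Delta$ has pure dimension $d-1$. We may assume that $d\ge2$. We claim that
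\begin{equation}\label{eq-two}
H^{b-1}u\,[Z]=0\qquad\text{and}\qquad H^{b-1}u^2[Z]=0.
\end{equation}
The second identity follows from \eqref{eq-key}, because $u\in W_f$ and $[Z]\in I_f$.

Suppose that $f$ satisfies (T1). The other components of $E\cap E'$ have image of dimension at most $b-2$, so their classes are killed by $H^{b-1}$. Hence $H^{b-1}[E][E']$ is a positive multiple of $H^{b-1}[Z]$. The first identity then follows from \eqref{eq-key}, applied to $[E]\in W_f$ and $[E']\in I_f$.

Otherwise $f$ satisfies (T2), and $[Z]$ is a linear combination of the $z_c$. Each term on the right-hand side of \eqref{eq-d4} is the product of an element of $W_f$ and an element of the ideal $I_f$. By \eqref{eq-key},
$$H^{b-1}u\,z_c\dot z_c=0.$$
Multiplying \eqref{eq-d3} by $\dot z_c$, we deduce that $H^b\dot z_c^{\,2}=0$. Lemma \ref{lem-HR} gives $\dot z_c\in I_f$, so $H^b\dot z_c=0$. Using \eqref{eq-d3} again, we get $H^{b-1}u\,z_c=0$ for every $c$. This proves \eqref{eq-two}.

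It remains to pass from $Z$ to the individual components of its general fiber. Let $Z'\to Z$ be a resolution, and let $Z'\to\Delta'\to\Delta$ be the Stein factorization. The general fibers of $Z'\to\Delta'$ are irreducible and homologous to one another. Every irreducible component $G$ of $Z\cap f^{-1}(t)$ is the birational image of one of them. Thus all these components have the same class in $X$, and $H^{b-1}[Z]$ is a positive multiple of $[G]$. By \eqref{eq-two}, we have $u\,[G]=u^2[G]=0$. Theorem \ref{thm-kleiman} (2) shows that $u$ is numerically trivial on $G$.
\end{proof}

\subsection{Gluing a class of square zero}
The next lemma is local on the base. It makes no assumption on the singularities or the multiplicities of the special fiber.

\begin{lemma}\label{lem-glue}
Let $g:Y\to C$ be a fibration of a projective manifold of dimension $d+1$ over a smooth curve, and let $t\in C$. Split the irreducible components of $Y_t$ into two non-empty sets, with unions $S$ and $T$. Suppose that there is an effective $\Q$-divisor $P$ on $Y$, with support $T$, that is numerically trivial on $S\cap T$. Then a smooth fiber of $g$ is not anisotropic.
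\end{lemma}

\begin{proof}
Set $Z=S\cap T$ and $O=S\setminus Z=Y_t\setminus T$. Note that $O$ is open both in $S$ and in $Y_t$. By Theorem \ref{thm-kleiman} (1), the class $[P]$ restricts to zero in $H^2(Z)$. The exact sequence
$$H^2_c(O)\longrightarrow H^2(S)\longrightarrow H^2(Z)$$
therefore gives a class $\delta\in H^2_c(O)$ with image $[P]|_S$. Let $D\in H^2(Y_t)$ be the extension of $\delta$ by zero. Then
$$D|_S=[P]|_S,\qquad D|_T=0.$$
The image $\bar\delta$ of $\delta$ in $H^2(O)$ is $[P]|_O$. It is zero, because $O$ is disjoint from the support of $P$. Hence $\delta\cup\delta=\delta\cup\bar\delta=0$ in $H^4_c(O)$. Extension by zero is multiplicative, so $D^2=0$ in $H^4(Y_t)$.

Choose an open neighborhood $\mathcal N$ of $Y_t$ in $Y$ that deformation retracts onto $Y_t$, and view $D$ as a class on $\mathcal N$. As $g$ is proper, $\mathcal N$ contains the preimage of a disc around $t$. Let $F$ be a smooth fiber over this disc. Then $(D|_F)^2=0$, and we have to check that $D|_F\neq0$.

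Write $g^*t=\sum_k m_kY_k$, and let $A$ be ample on $Y$. In $\mathcal N$, the fiber $F$ is homologous to $\sum_k m_kY_k$. Therefore
$$\int_F D\cdot A^{d-1}=\sum_{Y_k\subset S}m_k\,P\cdot Y_k\cdot A^{d-1}.$$
No $Y_k\subset S$ is a component of $P$, so each $P\cdot Y_k$ is an effective cycle of dimension $d-1$, supported on $T\cap Y_k$. Since $Y_t$ is connected, at least one of these cycles is non-zero. The sum is thus positive.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop-rigid}
Let $f$ be a tame fibration that satisfies neither of the two alternatives of Theorem \ref{thm-dichotomy}. Then $d\pi$ vanishes on the Zariski tangent space of $\cV(b,r,s)_{\C}$ at $p_f$.
\end{proposition}

\begin{proof}
The scheme and the point are defined over $\Q$, so it suffices to consider a rational tangent vector. We keep the notation of Section \ref{sec-scheme}. We must show that $\dot w_a\in W_f$ for every $a$. By Lemma \ref{lem-W} (1) and \eqref{eq-d2}, this amounts to $H^{b-1}u\,w_a=0$. It is therefore enough to prove that
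\begin{equation}\label{eq-goal}
H^{b-1}u\in\Q\cdot[F].
\end{equation}

Since Alternative (1) fails, Lemma \ref{lem-W} (3) shows that $u$ is the class of a vertical $\Q$-divisor $U=\sum_E a_EE$. For a prime divisor $E$ of $X$ whose image is a prime divisor $\Delta$ of $B$, let $m_E$ be the multiplicity of $E$ in the pullback of $\Delta$. This makes sense over the generic point of $\Delta$, as $B$ is normal. We call $a_E/m_E$ the {\it slope} of $E$, with $a_E=0$ if $E$ does not appear in $U$.

Let $C\subset B$ be the intersection of $b-1$ general members of the very ample linear system defining $H$, and let $Y=f^{-1}(C)$. By Bertini's theorem, $C$ is a smooth connected curve in the smooth locus of $B$, and $Y$ is a projective manifold of class $H^{b-1}$. The curve $C$ avoids any prescribed closed subset of codimension two. It meets each of finitely many prescribed prime divisors transversally, at general points. In particular, $Y$ misses the components of $U$ whose image has codimension at least two.

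Suppose that for every $\Delta$, all prime divisors with image $\Delta$ have the same slope. Then $U|_Y$ is the pullback of a $\Q$-divisor of $C$, and \eqref{eq-goal} follows.

Suppose, to get a contradiction, that the slopes over some $\Delta$ are not all equal. In particular, $f$ has a vertical pair. Let $\mu$ be the smallest slope over $\Delta$, and choose $t\in C\cap\Delta$. The fiber $Y_t$ is the union of the sets $E\cap Y_t$, where $E$ runs over the prime divisors with image $\Delta$. Each of these sets is a non-empty divisor of $Y$. Two of them meet in dimension at most $d-1$, because $t$ is general in $\Delta$.

Let $S$ be the union of the sets $E\cap Y_t$ for which $E$ has slope $\mu$, and let $T$ be the union of the others. Let $U_t$ be the part of $U|_Y$ supported on $Y_t$, and set
$$P:=U_t-\mu\,(f|_Y)^*t.$$
Then $P$ is effective with support $T$, and it is numerically equivalent to $u$ on $Y_t$. The intersection $S\cap T$ is a union of sets $E\cap E'\cap f^{-1}(t)$ for vertical pairs $E,E'$ over $\Delta$. By Proposition \ref{prop-double}, $P$ is numerically trivial on $S\cap T$.

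By Lemma \ref{lem-glue}, the general fiber of $Y\to C$ is not anisotropic. This fiber is a general fiber of $f$. So $f$ satisfies Alternative (2), contrary to our assumption.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm-dichotomy}]
Let $f$ be a tame fibration satisfying neither alternative. Its integers $b,r,s$ satisfy
$$b<\dim X,\qquad r\le b_2(X),\qquad s\le b_4(X).$$
By Proposition \ref{prop-rigid}, $W_f$ is the image under $\pi$ of a point of $\cV(b,r,s)_{\C}$ at which $d\pi$ vanishes. By Lemma \ref{lem-W} (2), $W_f$ determines the equivalence class of $f$. Lemma \ref{lem-sard}, with $T$ a point, shows that there are finitely many such classes.

For the uniform bound, fix the Betti numbers of $X$, and hence its dimension. This leaves finitely many possibilities for $b$, $r$, $s$, $\dim N^1(X)$ and $\dim N^2(X)$. Fix one of them. Choose a basis of the even cohomology of $X$ that begins with a basis of $N^1(X)$, followed by a basis of $N^2(X)$. The equations of Definition \ref{def-V} are then polynomial in the unknowns and in the structure constants of the cup product.

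Let $T$ be the affine scheme of structure constants of commutative associative algebras of that dimension. The same equations define a scheme $\cV\to T$ of finite type, with a morphism $\pi$ to a fixed Grassmannian. For every $X$ with the given invariants, $\cV(b,r,s)_{\C}$ is a fiber of $\cV\to T$. Lemma \ref{lem-sard} gives a bound that is independent of $X$. We take for $N$ the sum of these finitely many bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f$ be a tame fibration with anisotropic general fiber $F$. It does not satisfy Alternative (2). By Lemma \ref{lem-aniso}, we have $b_1(F)=0$, so Alternative (1) fails by Lemma \ref{lem-W} (4). We conclude by Theorem \ref{thm-dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fibers}]
Combine Theorem \ref{thm-main} with Examples \ref{ex-aniso} and \ref{ex-tame}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-applications}]
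For (1), let $f:X\to B$ be a smooth fibration. Its fibers are connected, so $B$ is simply connected and the monodromy on $H^1(F)$ is trivial. By the global invariant cycle theorem, $H^1(F)$ is a quotient of $H^1(X)=0$. So Alternative (1) fails. Since $f$ has no vertical pair, it is tame and Alternative (2) fails. Hence there are at most $N$ equivalence classes of smooth fibrations.

If $f$ and $g$ are equivalent smooth fibrations, the pullback by $g$ of an ample class is zero on the general fiber of $f$, and thus on every fiber of $f$. So $g$ factors through $f$. By symmetry, they differ by an isomorphism of the bases.

For (2), let $f$ have irreducible fibers in codimension one. Again, $f$ is tame and Alternative (2) fails. Suppose that Alternative (1) holds, and let $X_\eta$ be the generic fiber. Then the abelian variety $\Pic^0(X_\eta)$ has a $\C(B)$-point of infinite order. The canonical class of $X_\eta$ is numerically trivial. So its Albanese map is an \'etale fiber bundle \cite{Kaw85}, and $\Aut^0(X_\eta)$ is an abelian variety isogenous to its Albanese variety. It is therefore isogenous over $\C(B)$ to $\Pic^0(X_\eta)$, and has a $\C(B)$-point of infinite order. This point is an element of infinite order of $\Bir(X)$, a contradiction. Theorem \ref{thm-dichotomy} now applies.

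For (3), the group $\Aut(X)$ permutes the equivalence classes of tame fibrations with anisotropic general fiber. There are at most $N$ of them. The stabilizer of the class of $f$ preserves the subfield $\C(B)$ of $\C(X)$, and is the required subgroup.
\end{proof}

\section{Examples}\label{sec-examples}

Our first example shows that the bound in Theorem \ref{thm-main} cannot depend on the dimension alone, even if the fiber and the base are fixed.

\begin{example}
Let $X$ be the blow-up of $\P^4$ along $k$ general lines $\ell_1,\dots,\ell_k$. Projection from $\ell_i$ defines a fibration $f_i:X\to\P^2$. A general plane containing $\ell_i$ misses the other lines, so the general fiber is $\P^2$.

The vertical pairs of $f_i$ lie over the $k-1$ lines that are images of the $\ell_j$, for $j\neq i$. Such a pair consists of the exceptional divisor over $\ell_j$ and the strict transform of the hyperplane spanned by $\ell_i$ and $\ell_j$. They meet along a $\P^1$-bundle over $\ell_j$, so (T1) holds. Thus $X$ has at least $k$ inequivalent tame fibrations in projective planes. By Theorem \ref{thm-main}, it has finitely many, however large $k$ is.
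\end{example}

For fibrations in projective lines the situation is different, and Alternative (2) of Theorem \ref{thm-dichotomy} cannot be omitted.

\begin{example}\label{ex-conic}
Let $S$ be the blow-up of $\P^2$ at nine very general points. Applying Cremona transformations to the pencil of lines through one of the points gives infinitely many conic bundles $S\to\P^1$ \cite{Nag60}. They satisfy (T1), and Alternative (1) fails for them. For every projective manifold $Y$, the product $S\times Y$ then has infinitely many tame fibrations with general fiber $\P^1\times Y$. Applied to one of their singular fibers, Lemma \ref{lem-glue} produces a multiple of the class of $\{\mathrm{pt}\}\times Y$.
\end{example}

Alternative (1) cannot be omitted either, even for a simply connected total space.

\begin{example}
Let $S$ be a projective K3 surface with N\'eron--Severi lattice $U(2)\oplus\langle-4\rangle$, which exists by \cite[Corollary 2.9]{Mor84}. Its quadratic form is $4xy-4z^2$. It does not represent $-2$, and it has infinitely many primitive isotropic vectors. So $S$ contains no smooth rational curve and has infinitely many genus one fibrations, all with irreducible fibers. In particular, smoothness cannot be weakened to irreducibility of the fibers in Corollary \ref{cor-applications} (1).
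\end{example}

Finally, it is not enough to test anisotropy on the classes that come from $X$.

\begin{example}
Let $S$ be as in Example \ref{ex-conic}, and let $X=S^{[2]}$ be its Hilbert square. Each conic bundle on $S$ induces a fibration
$$X\longrightarrow\mathrm{Sym}^2\P^1=\P^2$$
with general fiber $F=\P^1\times\P^1$. Distinct conic bundles give inequivalent fibrations.

These fibrations satisfy (T1). A singular conic $C_1\cup C_2$ gives a vertical pair over a line, formed by the subschemes meeting $C_1$ and by those meeting $C_2$. Over a general point of that line, their intersection consists of the subschemes that contain the node, and is irreducible. The remaining vertical pair lies over the diagonal conic. It is formed by the non-reduced subschemes and by the subschemes contained in a fiber. Over a general point of the diagonal, these meet along the irreducible curve of non-reduced subschemes of one smooth conic.

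The monodromy exchanges the two rulings of $F$. So the image of $H^2(X)$ in $H^2(F)$ is spanned by an ample class, and contains no non-zero class of square zero. The classes constructed in Lemma \ref{lem-glue} are multiples of the two rulings. They exist near a singular fiber, but do not extend to $X$.
\end{example}

\end{document}
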